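\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SEG}{\textsf{SEG}}
\newcommand{\SSEG}{\textsf{S-SEG}}
\newcommand{\BSEG}{\textsf{B-SEG}}
\newcommand{\kS}{\kappa_{\mathsf S}}

\title{Stochastic Extragradient:\\ Optimal Rates from the Monotonicity of the Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic variational inequalities with $L$-Lipschitz sample operators whose mean is $\mu$-quasi strongly monotone. Known rates for Stochastic Extragradient (\SEG) methods in this setting either replace $\mu$ by an average of the constants of the individual samples, which can be zero, or scale as $L^2/\mu^2$. We show that the optimal number of oracle calls for mean squared error $\varepsilon$ is
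\[
\Theta\left(\Big(\frac{L}{\mu}+\frac{L\nu}{\mu^2}\Big)\log\frac{R^2}{\varepsilon}+\frac{\sigma_*^2}{\mu^2\varepsilon}\right).
\]
Here $R$ bounds the initial distance, $\sigma_*^2$ is the variance at the solution, and $\nu\in[0,L]$ is the average violation of monotonicity by the samples. A small change in the update of Same-Sample \SEG\ attains this bound under arbitrary sampling, and no randomized method does better. We also determine the worst-case linear rate of the unchanged method, including with equal stepsizes. It is optimal for monotone samples. For hypomonotone samples it loses a squared logarithm, and we prove that this loss is real.
\end{abstract}

\section{INTRODUCTION}

Min-max problems and smooth games in machine learning lead to the unconstrained variational inequality problem
\begin{equation}
\text{find } x^*\in\R^d \text{ with } F(x^*)=0,\qquad F(x)=\E_\xi[F_\xi(x)], \tag{VIP}
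\end{equation}
where only the sample operators $F_\xi$ can be evaluated. The standard tools are stochastic versions of the extragradient method \citep{korpelevich,juditsky}.

For minimization the situation is well understood. If the sample losses are convex and $L$-smooth and their \emph{mean} is $\mu$-strongly convex, stochastic gradient descent reaches its noise floor at a linear rate governed by $L/\mu$ \citep{needell,gower}. No single sample has to be strongly convex. This is essential in practice, since one data point usually constrains only a few directions.

The proof uses cocoercivity of gradients, which monotone operators lack. For Same-Sample \SEG, \citet{gorbunov} obtained the condition number $L/\overline\mu$, where $\overline\mu$ averages the monotonicity constants of the individual samples and counts negative ones four times. If every sample is flat in some direction, then $\overline\mu\le0$, however well conditioned $F$ is. Analyses that use the constant $\mu$ of the mean go through a variance bound and give $L^2/\mu^2$ \citep{choudhury,ji}. In this paper we remove this gap and find the exact price of non-monotone samples.

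\subsection{Preliminaries}

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, $t_+=\max\{t,0\}$ and $R_0=\|x^0-x^*\|$. The samples $\xi^0,\xi^1,\dots$ are i.i.d., and all dependence on $\xi$ is measurable.

\paragraph{Main assumptions.} We make two assumptions.

\begin{assumption}\label{as:lip}
Every $F_\xi$ is $L$-Lipschitz, and $\sigma_*^2=\E\|F_\xi(x^*)\|^2<\infty$.
\end{assumption}

\begin{assumption}\label{as:mon}
$F(x^*)=0$, and there is $\mu>0$ such that $\ip{F(x)}{x-x^*}\ge\mu\|x-x^*\|^2$ for all $x$.
\end{assumption}

By Assumption~\ref{as:lip}, there always exist numbers $\mu_\xi\in[-L,L]$ such that
\begin{equation}\label{eq:star}
\ip{F_\xi(x)-F_\xi(x^*)}{x-x^*}\ge\mu_\xi\|x-x^*\|^2\qquad\text{for all }x.
\end{equation}
We place no condition on them. Our rates involve a number $\nu\in[0,L]$ and a condition number $\kappa$ given by
\begin{equation}\label{eq:kappa}
\nu\ge\E[(-\mu_\xi)_+],\qquad \kappa=\frac L\mu+\frac{L\nu}{\mu^2}.
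\end{equation}
One can always take $\nu=L$, and $\nu=0$ is valid for monotone samples. The constant of \citet{gorbunov} is $\overline\mu=\E[(\mu_\xi)_+]-4\E[(-\mu_\xi)_+]$.

An operator $G$ is \emph{$\nu$-hypomonotone} if $\ip{G(x)-G(y)}{x-y}\ge-\nu\|x-y\|^2$ for all $x,y$. For $F_\xi$ this implies \eqref{eq:star} with $\mu_\xi=-\nu$. It is a stronger property, because \eqref{eq:star} only concerns $y=x^*$.

\paragraph{Arbitrary sampling.} \citet{gorbunov} allow sample-dependent stepsizes $\gamma w_\xi$. We absorb the weight into the operator, that is, we rename $w_\xi F_\xi$ as $F_\xi$. The hypotheses of their Theorem~3.1 then imply Assumptions~\ref{as:lip} and~\ref{as:mon} (when their bound is finite) together with $\overline\mu>0$. So our setting contains theirs.

\paragraph{Variants of \SEG.} Same-Sample \SEG\ with stepsize ratio $\alpha\in(0,1]$ is
\begin{equation}
y^k=x^k-\gamma_kF_{\xi^k}(x^k),\qquad x^{k+1}=x^k-\alpha\gamma_kF_{\xi^k}(y^k). \tag{S-SEG}
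\end{equation}
We also study a method that makes the same two oracle calls but uses both values in the update. We call it Blended \SEG:
\begin{equation}
y^k=x^k-\frac{1}{6L}F_{\xi^k}(x^k),\qquad
x^{k+1}=x^k-\eta_k\big[(1-\theta_k)F_{\xi^k}(x^k)+\theta_kF_{\xi^k}(y^k)\big], \tag{B-SEG}
\end{equation}
where $\theta_k=18L\eta_k$.

\subsection{Contributions}

Table~\ref{tab} compares our rates with earlier ones.

\medskip\noindent$\diamond$ \textbf{Rates governed by the mean.} Under Assumptions~\ref{as:lip} and~\ref{as:mon} alone, \BSEG\ has error $O\big(R_0^2e^{-K/(144\kappa)}+\sigma_*^2/(\mu^2K)\big)$ after $K$ steps (Corollary~\ref{cor:B}). When $\overline\mu>0$, this is at least as good as the rate of \citet{gorbunov} up to numerical factors, and it can be better by an unbounded factor. It also holds when $\overline\mu\le0$.

\medskip\noindent$\diamond$ \textbf{A matching lower bound.} No randomized method improves this rate by more than numerical factors, for any $\nu\in[0,L]$ and $L\ge2\mu$ (Theorem~\ref{thm:lower}).

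\medskip\noindent$\diamond$ \textbf{Sharp rates for the unchanged method.} For monotone samples, \SSEG\ itself has condition number $L/\mu$. For $\nu$-hypomonotone samples, its condition number is of order
\begin{equation}\label{eq:kS}
\kS=\frac{L}{\mu^2}\min\Big\{L,\ (\mu+\nu)\log_2^2\big(8+8\nu/\mu\big)\Big\},
\end{equation}
and with constant stepsizes this order is exact. If the samples only satisfy \eqref{eq:star} with $\mu_\xi\ge0$, it can be as bad as $L^2/\mu^2$ (Theorems~\ref{thm:S} and~\ref{thm:limits}).

\medskip\noindent$\diamond$ \textbf{Equal stepsizes and negative constants.} Our analysis of \SSEG\ covers $\alpha=1$ under arbitrary sampling and replaces the factor $4$ in $\overline\mu$ by $1+O(\gamma L)$. This answers two of the three questions in the conclusion of \citet{gorbunov}. The third concerns $\mu=0$, which we do not treat.

\begin{table}[t]
\centering\footnotesize
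\caption{Rates under Assumptions~\ref{as:lip} and~\ref{as:mon}, without numerical factors. The error consists of a term that decays like $\exp(-K/\text{condition number})$ and a noise term. The third and fourth rows show the worst case of those bounds over $L$-Lipschitz samples, which already occurs for monotone samples (Example~\ref{ex}).}
\label{tab}
\begin{tabular}{|l|l|l|c|c|}
\hline
Method & Citation & Extra hypothesis & Cond.\ number & Noise term\\
\hline\hline
\SSEG & \citet{mishchenko} & $F_\xi$ $\mu_{\min}$-strongly monotone & $L/\mu_{\min}$ & $\sigma_*^2/(\mu_{\min}^2K)$\\
\SSEG, $\alpha\le\frac14$ & \citet{gorbunov} & $\overline\mu>0$ & $L/\overline\mu$ & $\sigma_*^2/(\overline\mu^2K)$\\
\textsf{SPEG} & \citet{choudhury} & none & $L^2/\mu^2$ & $\sigma_*^2/(\mu^2K)$\\
\textsf{SOE} & \citet{ji} & $F$ strongly monotone & $L^2/\mu^2$ & $\sigma_*^2/(\mu^2K)$\\
\hline
\SSEG, $\alpha=1$ & Corollary~\ref{cor:S} & $F_\xi$ monotone & $L/\mu$ & $\sigma_*^2/(\mu^2K)$\\
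\SSEG, $\alpha=1$ & Corollary~\ref{cor:S} & $F_\xi$ hypomonotone & $\kS$ & $\sigma_*^2/(\mu^2K)$\\
\BSEG & Corollary~\ref{cor:B} & none & $\kappa$ & $\sigma_*^2/(\mu^2K)$\\
\hline
Lower bound & Theorem~\ref{thm:lower} & & $\kappa$ & $\sigma_*^2/(\mu^2K)$\\
\hline
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Same-sample methods.} The closest work is \citet{gorbunov}. Earlier, \citet{mishchenko} and \citet{vaswani} proved linear rates for \SSEG\ that also draw their contraction from each sampled step separately. Our one-step estimate for \SSEG\ (Lemma~\ref{lem:step}) is a version of the estimate in these papers. What is new is how we bound its main term. \citet{yoon} give gap bounds, almost sure convergence results and counterexamples for \SSEG. \citet{alacaoglu} treat problems without strong monotonicity or bounded variance.

\paragraph{Rates under variance conditions.} Suppose the variance at $x$ is at most $\delta\|x-x^*\|^2+\sigma^2$. Then Independent-Samples \SEG\ \citep{gorbunov} and the single-call method \textsf{SPEG} \citep{choudhury} have condition number $L/\mu+\delta/\mu^2$. \citet{ji} obtain $(L+\varsigma_*)/\mu$ for operator extrapolation (\textsf{SOE}) when the variance is at most $\sigma_*^2+\varsigma_*\ip{F(x)}{x-x^*}$. \citet{loizou} use the related condition of expected cocoercivity. These results only need $F$ to be Lipschitz, and they can be better than ours when the variance is small. However, Lipschitz monotone samples only guarantee $\delta=O(L^2)$ and $\varsigma_*=O(L^2/\mu)$.

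\paragraph{Ideas that we build on.} The product $L\nu/\mu^2$ appears in the analysis of \textsf{SVRG} for sums of nonconvex functions by \citet{allenzhu}. Combining two evaluations in the update is the pattern of two-stage Runge--Kutta methods, which \citet{qin} applied to games. Extrapolating much further than one updates is due to \citet{hsieh}, and the stepsize schedule is that of \citet{stich}. Our lower bound uses hidden random directions \citep{woodworth} and a chain whose links are revealed slowly \citep{arjevani}. Lower bounds for minimizing sums of nonconvex functions are given by \citet{zhou} and \citet{peng}.

\subsection{Paper Organization}

Section~\ref{sec:B} analyzes \BSEG, and Section~\ref{sec:lower} shows that it is optimal. Section~\ref{sec:S} treats \SSEG, and Section~\ref{sec:conc} lists what remains open. All proofs are in the Appendix.

\section{BLENDED \SEG\ (\BSEG)}\label{sec:B}

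The difficulty with \SSEG\ is that $y^k$ depends on $\xi^k$. Thus $F_{\xi^k}(y^k)$ does not average to a value of $F$, and Assumption~\ref{as:mon} cannot be applied to it. In \BSEG\ the two evaluations have separate roles. The value at $x^k$ is unbiased and gives a contraction of order $\eta\mu$. The value at $y^k$ gives a negative multiple of $\|F_{\xi^k}(x^k)\|^2$, which cancels the second moment of the step. A weight $\theta$ of order $L\eta$ suffices for this, so non-monotonicity of the samples costs only $O(\eta^2L\nu)$.

\begin{theorem}\label{thm:B}
Let Assumptions~\ref{as:lip} and~\ref{as:mon} hold, and let
\[
0<\eta_k\le\bar\eta:=\frac{\mu}{36L(\mu+2\nu)}.
\]
Then the iterates of \BSEG\ satisfy
\begin{equation}\label{eq:B}
\E\|x^{k+1}-x^*\|^2\le(1-\eta_k\mu)\,\E\|x^k-x^*\|^2+6\eta_k^2\sigma_*^2.
\end{equation}
In particular, for $\eta_k\equiv\eta$ we have $\E\|x^K-x^*\|^2\le(1-\eta\mu)^KR_0^2+6\eta\sigma_*^2/\mu$.
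\end{theorem}

Decreasing the stepsize in the second half of the run removes the noise floor.

\begin{corollary}\label{cor:B}
Let Assumptions~\ref{as:lip} and~\ref{as:mon} hold, let $K\ge1$, and set $\eta_k=2\bar\eta/\big(2+\mu\bar\eta(k-\lceil K/2\rceil)_+\big)$. Then \BSEG\ satisfies
\[
\E\|x^K-x^*\|^2\le R_0^2\exp\Big(-\frac{K}{144\kappa}\Big)+\frac{48\sigma_*^2}{\mu^2K}.
\]
\end{corollary}

To compare with \citet{gorbunov}, suppose that $\overline\mu>0$ and take $\nu=\E[(-\mu_\xi)_+]$. Averaging \eqref{eq:star} shows that Assumption~\ref{as:mon} holds with some $\mu\ge\E\mu_\xi=\overline\mu+3\nu$. Hence $\mu\ge\overline\mu$ and $\kappa\le\frac43L/\mu\le\frac43L/\overline\mu$, so neither term of the rate is worse. The next example shows the gain.

\begin{example}\label{ex}
Let $d$ be even and let $S$ be a skew-symmetric orthogonal matrix. Put $F_\xi(x)=\frac L2(e_ie_i^\top\pm S)(x-x^*)$, with $i\in[d]$ and the sign uniform and independent. Then $\mu=L/(2d)$ and $\nu=0$, so $\kappa=2d$. The best constants in \eqref{eq:star} are $\mu_\xi=0$, so $\overline\mu=0$. The variance at $x$ is at least $\frac{L^2}{4}\|x-x^*\|^2$, so $\delta/\mu^2$ and $\varsigma_*/\mu$ are at least $d^2$.
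\end{example}

We now specialize to finite sums $F=\frac1n\sum_iF_i$, where $F_i$ is $L_i$-Lipschitz and satisfies \eqref{eq:star} with $\mu_i$. In all three samplings below, $\mu$ is the constant of $F$ and one can take $\nu=\frac1n\sum_i(-\mu_i)_+$, or $L$ if that is smaller.

\paragraph{Uniform and $b$-nice sampling.} For single uniform samples, $L=\max_iL_i$ and $\sigma_*^2=\frac1n\sum_i\|F_i(x^*)\|^2$. For uniform subsets of size $b$, the constant $L$ is the largest Lipschitz constant of a batch average, and $\sigma_*^2$ is multiplied by $\frac{n-b}{b(n-1)}$.

\paragraph{Importance sampling.} Let $\overline L=\frac1n\sum_iL_i$. Draw $i$ with probability $L_i/(n\overline L)$ and use the operator $(\overline L/L_i)F_i$. Then $L=\overline L$ and $\sigma_*^2=\frac1n\sum_i(\overline L/L_i)\|F_i(x^*)\|^2$.

\paragraph{Affine samples.} If $F_\xi$ is affine, the bracket in \BSEG\ equals $F_{\xi^k}\big(x^k-3\eta_kF_{\xi^k}(x^k)\big)$. So on quadratic games \BSEG\ coincides with \SSEG\ for $\gamma_k=3\eta_k$ and $\alpha=1/3$, and Corollary~\ref{cor:B} applies to \SSEG\ directly.

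\section{LOWER BOUND FOR ALL METHODS}\label{sec:lower}

A \emph{method with $K$ calls} is any randomized procedure of the following kind. In each call it chooses a point $x$ and either a new sample or one drawn earlier, and it observes $F_\xi(x)$. After $K$ calls it outputs a point $\hat x$. It may know all parameters of the problem class.

\begin{theorem}\label{thm:lower}
Let $L\ge2\mu>0$, $0\le\nu\le L$, $\sigma\ge0$, $R>0$ and $K\ge1$. For every method with $K$ calls there is a problem with $\|x^*\|\le R$ and $\sigma_*\le\sigma$, in which every $F_\xi$ is $L$-Lipschitz and $\nu$-hypomonotone and $F$ is $\mu$-strongly monotone, such that
\[
\E\|\hat x-x^*\|^2\ge\frac1{32}\max\left\{R^2\exp\Big(-\frac{11000K}{\kappa}\Big),\ \min\Big\{R^2,\frac{\sigma^2}{\mu^2K}\Big\}\right\}.
\]
The dimension of the problem depends only on $L,\mu,\nu$ and $K$.
\end{theorem}

These problems satisfy stronger hypotheses than Corollary~\ref{cor:B} needs. Combining the two results, with $x^0=0$, gives the following.

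\begin{corollary}
Let $L\ge2\mu$ and $\varepsilon\le R^2/64$. Consider problems that satisfy Assumptions~\ref{as:lip} and~\ref{as:mon} and \eqref{eq:kappa}, with $\|x^*\|\le R$ and $\sigma_*\le\sigma$. The least number of calls that guarantees $\E\|\hat x-x^*\|^2\le\varepsilon$ on all of them is
\[
\Theta\Big(\kappa\log\frac{R^2}{\varepsilon}+\frac{\sigma^2}{\mu^2\varepsilon}\Big),
\]
with absolute constants. It is attained by \BSEG.
\end{corollary}

\section{SAME-SAMPLE \SEG\ (\SSEG)}\label{sec:S}

\subsection{Convergence of \SSEG}

For the unchanged method we have to relate the sample at $y^k$ to the sample at points that do not depend on $\xi^k$. The natural candidate $x^k$ loses too much. For monotone samples we use the \emph{midpoint} of $x^k$ and $x^*$ instead. For hypomonotone samples we use logarithmically many points of the segment between them.

\begin{theorem}\label{thm:S}
Let Assumptions~\ref{as:lip} and~\ref{as:mon} hold, let $\alpha\in(0,1]$, and let $0<\gamma_k=\gamma\le1/(4L)$. Then the iterates of \SSEG\ satisfy
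\begin{equation}\label{eq:S}
\E\|x^{k+1}-x^*\|^2\le(1-2\alpha\gamma\widehat\mu)\,\E\|x^k-x^*\|^2+4\alpha\gamma^2\sigma_*^2
\end{equation}
for each of the following values of $\widehat\mu$:
\begin{enumerate}
\item[(a)] $\widehat\mu=\E\big[\mu_\xi/(1+3\gamma\mu_\xi)\big]$;
\item[(b)] $\widehat\mu=\mu-12\gamma L^2$;
\item[(c)] $\widehat\mu=\mu/4$, if every $F_\xi$ is monotone;
\item[(d)] $\widehat\mu=\mu/4$, if every $F_\xi$ is $\nu_\xi$-hypomonotone with $\nu_\xi\ge0$ and $\E\nu_\xi\le\nu$, and $\gamma\le1/(96\mu\kS)$.
\end{enumerate}
If $\widehat\mu>0$ and the stepsize is constant, then $\E\|x^K-x^*\|^2\le(1-2\alpha\gamma\widehat\mu)^KR_0^2+2\gamma\sigma_*^2/\widehat\mu$.
\end{theorem}

Part (a) sharpens Theorem~3.1 of \citet{gorbunov} under its own hypotheses for $\gamma\le1/(6L)$, the range used in all their special cases. In this range $1/(1+3\gamma\mu_\xi)\in[\frac23,2]$, so
\[
\widehat\mu\ge\max\big\{\tfrac23\overline\mu,\ \E\mu_\xi-6\gamma\E\mu_\xi^2\big\}.
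\]
Their contraction factor $1-\frac12\alpha\gamma\overline\mu$ therefore improves to $1-\frac43\alpha\gamma\overline\mu$, the noise floor does not grow, and the restriction $\alpha\le1/4$ disappears. Parts (c) and (d) are the main new statements, since they do not involve the positive constants $\mu_\xi$ at all.

\begin{corollary}\label{cor:S}
Let Assumptions~\ref{as:lip} and~\ref{as:mon} hold. Set $\bar\gamma=1/(4L)$ in case (c) and $\bar\gamma=1/(96\mu\kS)$ in case (d). Then \SSEG\ with $\alpha=1$ and $\gamma_k=4\bar\gamma/\big(4+\mu\bar\gamma(k-\lceil K/2\rceil)_+\big)$ satisfies, for $K\ge1$,
\[
\E\|x^K-x^*\|^2\le R_0^2\exp\Big(-\frac{\mu\bar\gamma K}{4}\Big)+\frac{128\sigma_*^2}{\mu^2K}.
\]
\end{corollary}

By Theorem~\ref{thm:lower} with $\nu=0$, \SSEG\ is thus an optimal method for monotone samples.

\subsection{Limits of \SSEG}

Theorem~\ref{thm:S} is weaker than Theorem~\ref{thm:B} in two ways. It needs monotonicity information at all pairs of points, and $\kS$ contains a squared logarithm. Both weaknesses belong to the method itself.

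\begin{theorem}\label{thm:limits}
Fix $L\ge\mu>0$, $K\ge1$, $\alpha\in(0,1]$ and a constant stepsize $\gamma>0$. In each case below there are a finite-sum problem satisfying Assumptions~\ref{as:lip} and~\ref{as:mon} with $\sigma_*=0$, and a point $x^0\ne x^*$, for which \SSEG\ behaves as stated.
\begin{enumerate}
\item[(a)] If $L\ge8\mu$, then \eqref{eq:star} holds with all $\mu_\xi=0$, and $\E\|x^K-x^*\|^2\ge\frac12(1-64\mu^2/L^2)^{2K}R_0^2$.
\item[(b)] If $0\le\nu\le L$ and $\gamma\ge10^5/(\mu\kS)$, then every $F_\xi$ is $\nu$-hypomonotone, and $\E\|x^K-x^*\|^2\ge\frac12R_0^2$.
\end{enumerate}
The dimension of the problem may depend on $K$.
\end{theorem}

On the problems in (a), \BSEG\ has condition number $L/\mu$, so it is quadratically faster. For stepsizes below the threshold in (b), the problem $F_\xi(x)=\mu x$ contracts by a factor no smaller than $1-\gamma\mu$ per step. Hence the best worst-case contraction factor of constant-stepsize \SSEG\ on $\nu$-hypomonotone samples is $1-\Theta(1/\kS)$. For $\nu=\sqrt{L\mu}$, the ratio $\kS/\kappa$ grows like $\log^2(L/\mu)$.

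\section{CONCLUSION}\label{sec:conc}

We determined, up to numerical factors, the oracle complexity of quasi-strongly monotone problems with Lipschitz samples, and the worst-case linear rate of \SSEG\ with constant stepsizes. Our results do not cover $\mu=0$ or constrained problems. The optimal schedule needs $L$, $\mu$, $K$ and an upper bound on $\nu$, and it would be useful to remove this requirement. We also do not know whether the separations in Theorem~\ref{thm:limits} persist in a fixed dimension.

\appendix

\section{AUXILIARY RESULTS}

The first lemma is a variant of Lemma~3 of \citet{stich} with no prefactor in front of the exponential.

\begin{lemma}\label{lem:sched}
Let $a,\bar\eta>0$ with $a\bar\eta\le1$, let $c\ge0$ and $K\ge1$, and put $k_0=\lceil K/2\rceil$ and $\eta_k=2\bar\eta/(2+a\bar\eta(k-k_0)_+)$. If $r_k\ge0$ and $r_{k+1}\le(1-a\eta_k)r_k+c\eta_k^2$ for all $k<K$, then
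\[
r_K\le r_0e^{-a\bar\eta K/2}+\frac{8c}{a^2K}.
\]
\end{lemma}

\begin{proof}
Let $E=r_0e^{-a\bar\eta K/2}$. For $k\ge k_0$ put $t_k=2/(a\bar\eta)+k-k_0\ge2$, so that $\eta_k=2/(at_k)$. We claim that $r_k\le E+4c/(a^2(t_k-1))$ for $k_0\le k\le K$.

The first $k_0$ steps give $r_{k_0}\le E+c\bar\eta/a=E+2c/(a^2t_{k_0})$, which proves the claim for $k=k_0$. The induction step follows from
\[
\Big(1-\frac2t\Big)\frac1{t-1}+\frac1{t^2}\le\frac1t\qquad(t\ge2).
\]
Finally, $t_K-1\ge1+\lfloor K/2\rfloor\ge K/2$.
\end{proof}

The next two lemmas move the quantity $\ip{G(y)}{y}$ from an arbitrary point $y$ to the segment $[0,x]$.

\begin{lemma}\label{lem:split}
Let $G$ be monotone and $L$-Lipschitz, and let $q(z)=\ip{G(z)}{z}$. For all $y,h$ and $t\in(0,1)$,
\[
q(y)\ge\frac{q(t(y+h))+q(t(y-h))}{2t}-\frac{tL}{1-t}\|h\|^2.
\]
\end{lemma}

\begin{proof}
Put $w_\pm=t(y\pm h)$. Then $w_\pm-y=-\frac{1-t}{t}w_\pm\pm h$ and $w_++w_--2y=-2(1-t)y$. Adding the two inequalities $\ip{G(w_\pm)-G(y)}{w_\pm-y}\ge0$ gives
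\[
0\le-\frac{1-t}{t}\big(q(w_+)+q(w_-)\big)+\ip{G(w_+)-G(w_-)}{h}+2(1-t)q(y).
\]
The middle term is at most $2tL\|h\|^2$. Divide by $2(1-t)$.
\end{proof}

\begin{lemma}\label{lem:multi}
For each integer $J\ge1$ there are $s_1,\dots,s_J\in(0,1)$ with $\sum_{j=1}^J2^{-j}s_j\ge1-2^{1-J}$ and the following property. If $G$ is monotone and $L$-Lipschitz, $G(0)=0$, and $q(z)=\ip{G(z)}{z}$, then for all $x,y$,
\[
q(y)\ge\sum_{j=1}^J\frac{q(s_jx)}{2^js_j}-LJ^22^J\|y-x\|^2.
\]
\end{lemma}

\begin{proof}
For $0\le j<J$ put $\lambda_j=2^{j-J}/J\le1/2$. Let $s_0=1$ and $s_{j+1}=(1-\lambda_j)s_j$. Then $s_j\ge1-\sum_{i<j}\lambda_i\ge1-2^{j-J}/J$, and hence $\sum_{j=1}^J2^{-j}s_j\ge(1-2^{-J})-2^{-J}$.

Let $h=y-x$ and $y_j=x+2^jh$. Thus $y_0=y$, $y_j-2^jh=x$ and $y_j+2^jh=y_{j+1}$. Apply Lemma~\ref{lem:split} at the point $s_jy_j$, with displacement $s_j2^jh$ and $t=1-\lambda_j$. After division by $2^js_j$, and since $s_{j+1}\le1$, this gives
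\[
\frac{q(s_jy_j)}{2^js_j}\ge\frac{q(s_{j+1}x)}{2^{j+1}s_{j+1}}+\frac{q(s_{j+1}y_{j+1})}{2^{j+1}s_{j+1}}-\frac{L2^j}{\lambda_j}\|h\|^2.
\]
Here $2^j/\lambda_j=J2^J$. Sum over $0\le j<J$ and use $q(s_Jy_J)\ge0$.
\end{proof}

\section{BLENDED \SEG\ (\BSEG): MISSING PROOFS}\label{app:B}

Here and in Appendix~\ref{app:S} we translate so that $x^*=0$, condition on $x=x^k$, and drop the index $k$. We write
\[
g=F_\xi(x),\quad y=x-\gamma g,\quad g'=F_\xi(y),\quad g^*=F_\xi(0),\quad q_\xi(z)=\ip{F_\xi(z)-g^*}{z}.
\]
Then $\E g^*=0$ and $\|g'-g\|\le\gamma L\|g\|$. For every $z$ that does not depend on $\xi$,
\begin{equation}\label{eq:mean}
\E q_\xi(z)=\ip{F(z)}{z}\ge\mu\|z\|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $\gamma=1/(6L)$, $\theta\gamma=3\eta$ and $\theta\le\mu/(2(\mu+2\nu))\le1/2$. Put $\nu_\xi=(-\mu_\xi)_+\le L$. Since $x=y+\gamma g$,
\[
\ip{g'-g^*}{x}=q_\xi(y)+\gamma\ip{g'}{g}-\gamma\ip{g^*}{g}.
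\]
The three terms satisfy
\begin{gather*}
q_\xi(y)\ge-\nu_\xi\|y\|^2\ge-2\nu_\xi\|x\|^2-2L\gamma^2\|g\|^2,\\
\ip{g'}{g}\ge(1-\gamma L)\|g\|^2,\qquad \ip{g^*}{g}\le\tfrac14\|g\|^2+\|g^*\|^2.
\end{gather*}
Because $1-3\gamma L-\frac14=\frac14$, taking expectations gives
\begin{equation}\label{eq:gain}
\E\ip{g'}{x}\ge-2\nu\|x\|^2+\frac\gamma4\E\|g\|^2-\gamma\sigma_*^2.
\end{equation}
The direction $p=(1-\theta)g+\theta g'$ satisfies $\|p\|\le(1+\theta\gamma L)\|g\|\le\frac{13}{12}\|g\|$, so $\|p\|^2\le\frac32\|g\|^2$. By Assumption~\ref{as:mon} and \eqref{eq:gain},
\begin{align*}
\E\|x-\eta p\|^2&\le\|x\|^2-2\eta(1-\theta)\mu\|x\|^2-2\eta\theta\,\E\ip{g'}{x}+\tfrac32\eta^2\E\|g\|^2\\
&\le\big(1-2\eta\mu+2\eta\theta(\mu+2\nu)\big)\|x\|^2+\Big(\frac32\eta^2-\frac{\eta\theta\gamma}2\Big)\E\|g\|^2+2\eta\theta\gamma\sigma_*^2.
\end{align*}
Since $\theta\gamma=3\eta$, the middle term vanishes and the last term equals $6\eta^2\sigma_*^2$. Since $2\theta(\mu+2\nu)\le\mu$, we obtain \eqref{eq:B}. Unrolling \eqref{eq:B} gives the bound for a constant stepsize.
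\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Apply Lemma~\ref{lem:sched} with $a=\mu$ and $c=6\sigma_*^2$, and note that $1/(72\kappa)\le\mu\bar\eta\le1$.
\end{proof}

\section{LOWER BOUND: MISSING PROOFS}

We prove Theorem~\ref{thm:lower} by giving, for each term in the maximum, a family of problems that forces it. In every family it suffices to bound the error averaged over a random choice of the problem.

\subsection{The Noise Term}

Let $\sigma>0$, $d=1$, and $F_\xi(x)=\mu(x-x^*)+\xi$ with $\xi\sim\mathcal N(0,\sigma^2)$. Take $x^*=\pm t$ with a uniform sign, where $t=\min\{R,\sigma/(2\mu\sqrt K)\}$. All observations are determined by the method's randomness and by $K$ independent $\mathcal N(-\mu x^*,\sigma^2)$ variables. The two laws of these variables have Kullback--Leibler divergence $2K\mu^2t^2/\sigma^2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. So with probability at least $1/4$ the output does not have the sign of $x^*$, and
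\[
\E|\hat x-x^*|^2\ge\frac{t^2}4\ge\frac1{16}\min\Big\{R^2,\frac{\sigma^2}{\mu^2K}\Big\}.
\]

\subsection{The Exponential Term for $\nu<100\mu$}

Let $d=1$ and $F_\xi(x)=\xi L(x-x^*)$, where $\xi$ is Bernoulli with mean $\mu/L\le1/2$ and $x^*=\pm R$ with a uniform sign. The samples are monotone, $F(x)=\mu(x-x^*)$, and $\sigma_*=0$. With probability $(1-\mu/L)^K\ge e^{-2\mu K/L}$, the first $K$ samples vanish. On this event $\hat x$ is independent of the sign, so its mean squared error is at least $R^2$. Since $\kappa\le101L/\mu$, we get $\E|\hat x-x^*|^2\ge R^2e^{-202K/\kappa}$.

\subsection{The Exponential Term for $\nu\ge100\mu$}

\paragraph{Construction.} Put
\[
N=\Big\lfloor\frac{L\nu}{1800\mu^2}\Big\rfloor,\qquad n=2N,\qquad T=\Big\lfloor\frac KN\Big\rfloor+1,\qquad m=2(K+1)nT.
\]
Since $L\nu/\mu^2\ge10^4$, we have $L\nu/(1800\mu^2)\le n\le L\nu/(900\mu^2)$ and $N\ge\kappa/3636$.

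A point $x\in\R^{nTm}$ consists of blocks $x_{ij}\in\R^m$, with $i\in[n]$ and \emph{level} $j\in[T]$. Let $P_i$ be the projection onto the blocks with first index $i$, and let $Q_j$ be the projection onto level $j$. Draw $\pi_{ij}\in[m]$ independently and uniformly. Put $r_j=2R\,4^{-j}$, and let $z_j$ be the vector supported on level $j$ with blocks $z_{ij}=r_jn^{-1/2}e_{\pi_{ij}}$. The $z_j$ are orthogonal and $\|z_j\|=r_j$. The solution will be $x^*=\sum_jz_j$, which has norm at most $R$.

Define $\phi_0\equiv1$ and
\[
\phi_j(x)=\Big(1-\frac{2\|Q_jx-z_j\|}{r_j}\Big)_+,\qquad a(x)=\sum_{j=1}^T\phi_j(x)z_j,\qquad b(x)=\sum_{j=1}^T\phi_{j-1}(x)z_j.
\]
The sample $\xi=i$ is uniform on $[n]$, and
\begin{equation}\label{eq:hard}
F_i(x)=2\mu\big(x-a(x)\big)+\frac L2P_i\big(x-b(x)\big)-2\mu nP_i\big(b(x)-a(x)\big).
\end{equation}

\paragraph{The problem belongs to the class.} Since $a(x^*)=b(x^*)=x^*$, every $F_i$ vanishes at $x^*$, so $\sigma_*=0$. Fix two points, let $\Delta$ be their difference, and write $\Delta f$ for the corresponding difference of a map $f$. We have $|\Delta\phi_j|\le2\|Q_j\Delta\|/r_j$. By orthogonality and $r_j=r_{j-1}/4$,
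\[
\|\Delta a\|\le2\|\Delta\|,\qquad\|\Delta b\|\le\tfrac12\|\Delta\|.
\]
Averaging \eqref{eq:hard} gives $F(x)=\big(2\mu+\frac L{2n}\big)(x-b(x))$. Hence $F$ is $\mu$-strongly monotone.

Next, write $F_i(x)=2\mu(x-a(x))+\frac L2P_ix-P_iw(x)$ with $w=\frac L2b+2\mu n(b-a)$. Every $v$ in the span of the $z_j$ satisfies $\|P_iv\|=\|v\|/\sqrt n$. Therefore $\|P_i\Delta w\|\le\beta\|\Delta\|$, where
\[
\beta=\frac L{4\sqrt n}+5\mu\sqrt n\le\Big(\frac{\sqrt{1800}}4\cdot\frac\mu\nu+\frac16\Big)\sqrt{L\nu}\le\frac{\sqrt{L\nu}}3.
\]
So $F_i$ is Lipschitz with constant $6\mu+L/2+\beta\le L$. It is also $\nu$-hypomonotone, because
\[
\ip{\Delta F_i}{\Delta}\ge-2\mu\|\Delta\|^2+\frac L2\|P_i\Delta\|^2-\beta\|P_i\Delta\|\|\Delta\|
\ge-\Big(2\mu+\frac{\beta^2}{2L}\Big)\|\Delta\|^2\ge-\nu\|\Delta\|^2.
\]

\paragraph{Each level costs $N$ calls.} Fix the randomness of the method and the sequence of samples, so that only $\pi$ is random. Regard the output as query number $K+1$. Query $k$ belongs to \emph{phase} $\lfloor(k-1)/N\rfloor+1$, so the output belongs to phase $T$.

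Run the method against a surrogate oracle which, in phase $j$, evaluates \eqref{eq:hard} with $\phi_l$ replaced by $0$ for all $l\ge j$. The map $b$ enters \eqref{eq:hard} only through $P_ib$. So a surrogate answer for component $i$ in phase $j$ depends on $\pi$ only through the levels below $j$ and the index $\pi_{ij}$.

Before a query of phase $j$, call a block \emph{exposed} if its level is below $j$, or if it is the block $(i,j)$ and component $i$ was used earlier in this phase. The query is determined by the exposed indices. Each newly exposed block is selected as a function of the indices exposed before it. Hence, given the exposed indices, the remaining ones are independent and uniform.

Call a query $x$ of phase $j$ \emph{lucky} if $\phi_l(x)>0$ for some $l\ge j$. In that case $\sum_i\|x_{il}-z_{il}\|^2<r_l^2/4$, so more than $n/2$ blocks of level $l$ satisfy
\begin{equation}\label{eq:guess}
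\|x_{il}-z_{il}\|<r_l/\sqrt{2n}.
\end{equation}
Fewer than $N=n/2$ blocks of that level are exposed, so \eqref{eq:guess} holds for an unexposed block. The $m$ possible values of $z_{il}$ are at mutual distance $2r_l/\sqrt{2n}$. Thus a given unexposed block satisfies \eqref{eq:guess} with conditional probability at most $1/m$. By a union bound, some query is lucky with probability at most $(K+1)nT/m=1/2$.

If no query is lucky, all surrogate answers are true answers, so the two runs coincide. Moreover $\phi_T(\hat x)=0$, which means $\|\hat x-x^*\|\ge r_T/2=R\,4^{-T}$. We conclude that
\[
\E\|\hat x-x^*\|^2\ge\frac{R^2}2\,16^{-T}\ge\frac{R^2}{32}\,16^{-K/N}\ge\frac{R^2}{32}\exp\Big(-\frac{11000K}\kappa\Big).
\]
This completes the proof of Theorem~\ref{thm:lower}. \qed

\section{SAME-SAMPLE \SEG\ (\SSEG): MISSING PROOFS}\label{app:S}

\subsection{Proof of the Convergence Result}

We keep the notation of Appendix~\ref{app:B} and put
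\[
h=y-x=-\gamma g,\qquad M_\xi=q_\xi(y)+\frac{\|h\|^2}{3\gamma}.
\]

\begin{lemma}\label{lem:step}
If $\gamma\le1/(4L)$ and $\alpha\in(0,1]$, then $\E\|x-\alpha\gamma g'\|^2\le\|x\|^2-2\alpha\gamma\,\E M_\xi+4\alpha\gamma^2\sigma_*^2$.
\end{lemma}

\begin{proof}
By convexity, $\|x-\alpha\gamma g'\|^2\le(1-\alpha)\|x\|^2+\alpha\|x-\gamma g'\|^2$, so we may assume $\alpha=1$. Using $x=y+\gamma g$,
\[
\|x-\gamma g'\|^2=\|x\|^2-2\gamma\ip{g'}{y}-\gamma^2\|g\|^2+\gamma^2\|g'-g\|^2.
\]
Here $\ip{g'}{y}=q_\xi(y)+\ip{g^*}{x}-\gamma\ip{g^*}{g}$, and $\ip{g^*}{x}$ has mean zero. Now use $2\ip{g^*}{g}\le\frac14\|g\|^2+4\|g^*\|^2$, $\|g'-g\|^2\le\frac1{16}\|g\|^2$, and $1-\frac14-\frac1{16}\ge\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
By Lemma~\ref{lem:step}, it suffices to show $\E M_\xi\ge\widehat\mu\|x\|^2$ in each case. The last claim of the theorem then follows by unrolling \eqref{eq:S}.

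(a) By \eqref{eq:star}, and since $1+3\gamma\mu_\xi>0$,
\[
M_\xi\ge\min_z\Big\{\mu_\xi\|z\|^2+\frac{\|z-x\|^2}{3\gamma}\Big\}=\frac{\mu_\xi}{1+3\gamma\mu_\xi}\|x\|^2.
\]

(b) Lipschitz continuity gives $q_\xi(y)\ge q_\xi(x)-2L\|x\|\|h\|-L\|h\|^2$. Since $\frac1{3\gamma}-L\ge\frac1{12\gamma}$, minimizing over $\|h\|$ yields $M_\xi\ge q_\xi(x)-12\gamma L^2\|x\|^2$. Apply \eqref{eq:mean}.

(c) Apply Lemma~\ref{lem:split} to $G=F_\xi-g^*$ with $t=1/2$. Since $q_\xi\ge0$,
\[
q_\xi(y)\ge q_\xi(y-x/2)+q_\xi(x/2)-L\|h\|^2\ge q_\xi(x/2)-L\|h\|^2.
\]
Hence $M_\xi\ge q_\xi(x/2)$. The point $x/2$ does not depend on $\xi$, so \eqref{eq:mean} gives $\E M_\xi\ge\frac\mu4\|x\|^2$.

(d) If the minimum in \eqref{eq:kS} equals $L$, then $\gamma\le\mu/(96L^2)$ and part (b) suffices. Otherwise, let $J=\lceil\log_2(4+4\nu/\mu)\rceil$. Then $4+4\nu/\mu\le2^J\le8+8\nu/\mu$, and the stepsize condition gives
\begin{equation}\label{eq:budget}
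4LJ^22^J\le\frac1{3\gamma}.
\end{equation}
We may assume $\nu_\xi\le L$. Put $\nu'=\E\nu_\xi\le\nu$. The map $z\mapsto F_\xi(z)-g^*+\nu_\xi z$ is monotone and $2L$-Lipschitz, and it vanishes at $0$. Lemma~\ref{lem:multi} gives
\[
q_\xi(y)+\nu_\xi\|y\|^2\ge\sum_{j=1}^J\frac{q_\xi(s_jx)+\nu_\xi s_j^2\|x\|^2}{2^js_j}-2LJ^22^J\|h\|^2.
\]
By Young's inequality, $\nu_\xi\|y\|^2\le(1+2^{-J})\nu_\xi\|x\|^2+(1+2^J)L\|h\|^2$. The total coefficient of $\|h\|^2$ in these two estimates is at most $4LJ^22^J$, so \eqref{eq:budget} absorbs it into $M_\xi$. The points $s_jx$ do not depend on $\xi$. Therefore \eqref{eq:mean} yields
\[
\E M_\xi\ge\big[(1-2^{1-J})(\mu+\nu')-(1+2^{-J})\nu'\big]\|x\|^2\ge\big[\mu-3\cdot2^{-J}(\mu+\nu)\big]\|x\|^2\ge\frac\mu4\|x\|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
In case (d) we have $\kS\ge L/\mu$, so $\bar\gamma\le1/(4L)$ in both cases. Apply Lemma~\ref{lem:sched} to \eqref{eq:S} with $\bar\eta=\bar\gamma$, $a=\mu/2$ and $c=4\sigma_*^2$.
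\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

If $\gamma\ge1/L$, take $F_\xi(x)=Lx$. Each step multiplies $x$ by $1+\alpha\gamma L(\gamma L-1)\ge1$, which proves both parts. From now on $\gamma<1/L$. Both constructions use a planar map that each sample applies in its own coordinate plane.

\begin{lemma}\label{lem:lift}
Let $L\ge4\mu$. Let $H=(H_1,H_2):\R^2\to\R^2$ be $L/2$-Lipschitz, with $H(0,0)=0$ and $H_1(s,0)=0$ for all $s$. Take $n\ge\max\{K^2,L^2/\mu^2\}$. For $x=(s,v_1,\dots,v_n)\in\R^{n+1}$, with coordinate vectors $e_0,\dots,e_n$, and for $i$ uniform on $[n]$, define
\[
F_i(x)=2\mu x+H_1(s,v_i)e_0+H_2(s,v_i)e_i.
\]
Then Assumptions~\ref{as:lip} and~\ref{as:mon} hold with $x^*=0$ and $\sigma_*=0$. Moreover, if \SSEG\ starts at $x^0=e_0$, then with probability at least $1/2$ the first coordinate evolves in each of the first $K$ steps as
\begin{equation}\label{eq:rec}
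s^+=s-\alpha\gamma\big[2\mu\tilde s+H_1(\tilde s,\tilde v)\big],\qquad\text{where }\tilde s=(1-2\gamma\mu)s,\quad\tilde v=-\gamma H_2(s,0).
\end{equation}
\end{lemma}

\begin{proof}
Each $F_i$ is Lipschitz with constant $2\mu+L/2\le L$ and vanishes at $0$. We have $|H_1(s,v)|\le\frac L2|v|$ and $|H_2(s,v)|\le\frac L2(|s|+|v|)$. Hence
\[
\ip{F(x)}{x}\ge2\mu\|x\|^2-\frac L{2n}\sum_{i=1}^n\big(2|s||v_i|+v_i^2\big)\ge\Big(2\mu-\frac L{\sqrt n}\Big)\|x\|^2\ge\mu\|x\|^2.
\]
With probability at least $1-K^2/(2n)\ge1/2$, the first $K$ samples are distinct. The coordinate $v_i$ stays zero until $i$ is drawn. So on this event every step has $v_i=0$ for its sample $i$, which gives \eqref{eq:rec}.
\end{proof}

\paragraph{Proof of (a).} If $\gamma<32\mu/L^2$, take $F_\xi(x)=\mu x$. Each step multiplies $x$ by at least $1-\gamma\mu\ge1-32\mu^2/L^2$, and the claim follows.

Otherwise put $\omega=8\mu/(\gamma L)\le L/4$. Let $c(s,v)$ be the projection of $2\mu s$ onto the interval $[-L|v|/4,\,L|v|/4]$. It is the median of three $L/4$-Lipschitz functions, so it is $L/4$-Lipschitz. Define
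\[
H(s,v)=\big(-\omega v-c(s,v),\ \omega s\big).
\]
This map satisfies the hypotheses of Lemma~\ref{lem:lift}. Also $\ip{H(s,v)}{(s,v)}=-s\,c(s,v)\ge-2\mu s^2$, so $\ip{F_i(x)}{x}\ge0$ and \eqref{eq:star} holds with $\mu_\xi=0$.

In \eqref{eq:rec} we have $\tilde v=-8\mu s/L$. Thus $L|\tilde v|/4=2\mu|s|\ge2\mu|\tilde s|$, and so $c(\tilde s,\tilde v)=2\mu\tilde s$. Therefore
\[
s^+=(1-\alpha\gamma^2\omega^2)s=(1-64\alpha\mu^2/L^2)s,
\]
which proves (a). \qed

\paragraph{Proof of (b).} If $\nu<100\mu$, then $\mu\kS<10^4L$ and so $\gamma>1/L$, a case already treated. Assume $\nu\ge100\mu$, and put
\[
\tau=\min\Big\{\sqrt{L/\nu},\ \ln\frac\nu{34\mu}\Big\}\ge1,\qquad A=\frac{\tau\sqrt{L\nu}}8\le\frac L8.
\]
For $t\ge100$ we have $\log_2(8+8t)\le9.5\ln(t/34)$, as one sees by comparing the values at $t=100$ and the derivatives. Hence $\kS\le100L\nu\tau^2/\mu^2$, and the hypothesis on $\gamma$ implies $\gamma A^2/4\ge2\mu$. By continuity, there is $\omega\in(0,A/2]$ with
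\begin{equation}\label{eq:omega}
\gamma\omega(A-\omega)=2\mu(1-2\gamma\mu).
\end{equation}
This $\omega$ satisfies $\gamma\omega\le4\mu/A$.

We use a truncated logarithmic vortex, the classical example of a field with bounded symmetric gradient and large rotation. Let $S(u_1,u_2)=(u_2,-u_1)$, and define
\[
\psi(r)=\min\big\{\tau,\ (\ln(\sqrt\nu/r))_+\big\},\qquad\psi(0)=\tau,\qquad W(u)=\psi(\|u\|)\,Su.
\]
The map $W$ is continuous, and it is smooth outside two circles. There its Jacobian is $\psi S+E$, with $\|E\|\le r|\psi'(r)|\le1$ for $r=\|u\|$. Let $D=\operatorname{diag}(\sqrt\nu,\sqrt L)$, and put
\[
H(s,v)=\tfrac18\big[D\,W\big(D(s-1,v)\big)+(0,Lv)\big]+\omega(-v,s).
\]

The Jacobian of the bracket is $\psi\sqrt{L\nu}\,S+DED+\operatorname{diag}(0,L)$. Its norm is at most $\tau\sqrt{L\nu}+2L\le3L$. Its quadratic form at a vector $\Delta$ is at least $-\|D\Delta\|^2+L\Delta_2^2=-\nu\Delta_1^2$. A segment meets the exceptional curves in finitely many points, so we can integrate these bounds along segments. It follows that $H$ is Lipschitz with constant $3L/8+\omega\le L/2$ and is $\nu$-hypomonotone. Hence every $F_i$ is $\nu$-hypomonotone. Moreover, $H(0,0)=0$ because $\psi(\sqrt\nu)=0$, and
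\[
H_1(s,v)=\Big(\tfrac18\sqrt{L\nu}\,\psi\big(\|D(s-1,v)\|\big)-\omega\Big)v
\]
vanishes for $v=0$. So Lemma~\ref{lem:lift} applies.

It remains to evaluate \eqref{eq:rec} at $s=1$. We have $H_2(1,0)=\omega$, so $\tilde s=1-2\gamma\mu$ and $\tilde v=-\gamma\omega$. Using $\gamma<1/L\le1/\nu$,
\[
\frac{\|D(\tilde s-1,\tilde v)\|}{\sqrt\nu}\le2\gamma\mu+\frac{4\mu}A\sqrt{\frac L\nu}\le\frac{2\mu}\nu+\frac{32\mu}{\tau\nu}\le\frac{34\mu}\nu\le e^{-\tau}.
\]
Thus $\psi=\tau$ at this point, and $H_1(\tilde s,\tilde v)=-\gamma\omega(A-\omega)$. By \eqref{eq:omega}, the bracket in \eqref{eq:rec} vanishes. With probability at least $1/2$, the first coordinate therefore equals $1$ after $K$ steps, and $\E\|x^K\|^2\ge\frac12=\frac12R_0^2$. \qed

\end{document}
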